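\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\1}{\mathbbm{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spherical flocking for all repulsion exponents]{Spherical flocking \\ for the full range of repulsion exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Lieb showed that ground states of the Burchard--Choksi--Topaloglu flocking model in $\R^N$ are balls if the mass is large and the repulsion exponent $\lambda$ is below $N-1$. We treat all $0<\lambda<N$. For large mass the ground state is unique and symmetric decreasing, and for $\lambda\geq N-1$ it has a boundary layer whose width and profile we compute. We also prove the conjecture of Frank and Lieb that for $\lambda\geq N-1$ ground states are never characteristic functions. For subquadratic attraction and $\lambda\geq N-2$ we obtain uniqueness and symmetry for every mass, as well as the exact mass threshold for balls.
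\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the ground states of the flocking model of Burchard, Choksi and Topaloglu \cite{BCT}. In this model a flock in $\R^N$, $N\geq 1$, is a density $\rho$ with $0\leq\rho\leq 1$, the upper bound standing for the closest packing that the animals tolerate. Its members attract each other from afar and repel each other at short range, and its energy is
$$
\mathcal E_{\alpha,\lambda}[\rho]=\frac12\iint_{\R^N\times\R^N}\rho(x)K(x-y)\rho(y)\,dx\,dy\,,
\qquad K(x)=|x|^\alpha+|x|^{-\lambda}\,,
$$
with $\alpha>0$ and $0<\lambda<N$. By \cite{CFT}, the infimum
$$
E_{\alpha,\lambda}(m)=\inf\Big\{\mathcal E_{\alpha,\lambda}[\rho]:\ 0\leq\rho\leq1\,,\ \int_{\R^N}\rho\,dx=m\Big\}
$$
is attained for every mass $m>0$.

Frank and Lieb \cite[Thm.~1]{FL} proved that if $\lambda<N-1$ and $m$ is large, then all minimizers are characteristic functions of balls. For $N-1\leq\lambda<N$ they showed that balls are never minimizers, and they conjectured that no other set is. Here we ask what replaces the ball in this range, and how large the mass has to be.

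Throughout, $R$ is the radius of a ball of volume $m$, and for $\beta>1-N$ we set
\begin{equation}\label{eq:kappa}
\kappa_\beta:=\beta\,2^{N+\beta-2}\,\pi^{\frac{N-1}2}\,\frac{\Gamma(\frac{N+\beta-1}2)}{\Gamma(N+\frac\beta2)}\,.
\end{equation}
We call $\rho$ \emph{centered} if its center of mass is the origin, and \emph{symmetric decreasing} if it is a non-increasing function of $|x|$. Our main result covers all values of the exponents.

\begin{theorem}\label{main}
Let $0<\lambda<N$ and $\alpha>0$. For all sufficiently large $m$ the problem $E_{\alpha,\lambda}(m)$ has exactly one centered minimizer $\rho$, and $\rho$ is symmetric decreasing. If $\lambda<N-1$, it is the characteristic function of a ball.

If $p:=\lambda-N+1\geq0$, then $\rho$ is continuous and there are radii $0<r_-<R<r_+$ such that $\rho=1$ for $|x|\leq r_-$, $\rho=0$ for $|x|\geq r_+$ and $0<\rho<1$ in between. As $m\to\infty$, the half-width $w=(r_+-r_-)/2$ satisfies
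\begin{equation}\label{eq:width}
\kappa_\alpha R^{N-1+\alpha}(1+o(1))=
\begin{cases}
\pi^{\frac{N-2}2}\,\dfrac{\Gamma(\frac p2)\,\Gamma(1+\frac p2)\,\Gamma(\frac{1-p}2)}{\Gamma(\frac\lambda2)}\ w^{-p} & \text{if}\ p>0\,,\\[2ex]
|\Sph^{N-2}|\,\ln(1/w) & \text{if}\ p=0\,,
\end{cases}
\end{equation}
and, uniformly in $y\in[-1,1]$, the value of $\rho$ at $|x|=\frac12(r_-+r_+)+wy$ tends to
\begin{equation}\label{eq:profile}
\int_y^1(1-\tau^2)^{\frac{p-1}2}\,d\tau\Big/\int_{-1}^1(1-\tau^2)^{\frac{p-1}2}\,d\tau\,.
\end{equation}
\end{theorem}

If the attraction is subquadratic and the repulsion is at least Coulombic, we need no assumption on the mass and we find the optimal constant in the theorem of Frank and Lieb.

\begin{theorem}\label{allmass}
Let $0<\lambda<N$ with $\lambda\geq N-2$ and let $0<\alpha<2$. For every $m>0$ the problem $E_{\alpha,\lambda}(m)$ has exactly one centered minimizer. It is symmetric decreasing, and it is the only centered critical point of mass $m$. It is the characteristic function of a set (necessarily a ball) if and only if
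\begin{equation}\label{eq:threshold}
\lambda<N-1\qquad\text{and}\qquad
R^{\alpha+\lambda}\geq\frac{|\kappa_{-\lambda}|}{\kappa_\alpha}
=\frac{\lambda}{2^{\alpha+\lambda}\,\alpha}\,
\frac{\Gamma(\frac{N-1-\lambda}2)\,\Gamma(N+\frac\alpha2)}{\Gamma(\frac{N-1+\alpha}2)\,\Gamma(N-\frac\lambda2)}\,.
\end{equation}
\end{theorem}

Critical points are defined in Subsection \ref{sec:el}. Our third result proves the conjecture in \cite[Remarks~2(3)]{FL}.

\begin{theorem}\label{never}
Let $0<\lambda<N$, $\alpha>0$ and $m>0$. Every minimizer $\rho$ for $E_{\alpha,\lambda}(m)$, and indeed every critical point, belongs to $H^{1-(N-\lambda)/2}(\R^N)$. If $\lambda\geq N-1$, then
$$
|\{c_1<\rho<c_2\}|>0\qquad\text{whenever}\quad 0\leq c_1<c_2\leq\|\rho\|_\infty\,,
$$
so $\rho$ is not a characteristic function.
\end{theorem}

\begin{remarks}
(1) The case $\lambda<N-1$ of Theorem \ref{main} is \cite[Thm.~1]{FL}, which we do not reprove. It was extended to more general repulsive kernels in \cite{Ca}.\\
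(2) For $2\leq\alpha\leq4$ the energy is strictly convex on centered densities of given mass, so uniqueness and radial symmetry are known for all $m$; see \cite{BCT} for $\alpha=2$ and Lopes \cite{Lo} in general. For $\alpha=2$, the threshold \eqref{eq:threshold} was found in \cite{BCT} if $\lambda=N-2$ and, very recently, by Luo and Wei \cite{LuWe} if $N-2<\lambda<N-1$. They also proved the Frank--Lieb conjecture for $\alpha=2$. In that case the attraction reduces to a fixed external potential.\\
(3) Bonacini, Cristoferi and Topaloglu \cite{BoCrTo} computed the mass at which the ball becomes stable under small deformations of its boundary. In the range of Theorem~\ref{allmass} this mass is the one in \eqref{eq:threshold}, so there stability implies global minimality. This implication fails for $N=3$, $\lambda=1$ and $\alpha=3,4$; see \cite[Rem.~1.2]{BoCrTo}.\\
(4) For $\lambda\geq N-2$, minimizers of $\mathcal E_{\alpha,\lambda}$ among all probability measures are bounded functions \cite{CDM}, so small multiples of them are minimizers for $E_{\alpha,\lambda}(m)$. Hence Theorem~\ref{allmass} gives uniqueness and symmetry for that problem, too. For $\alpha$ slightly below $2$ this uniqueness is due to Shu \cite{Sh}.\\
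(5) The restriction on $m$ in Theorem \ref{main} cannot be dropped in general. By \cite[Thm.~4]{BuChHe}, for fixed $\lambda$ and large $N$ some probability measure with support of diameter at most one has smaller repulsive energy than the equilibrium measure of the ball $\{|x|\leq1/2\}$. Shrinking and mollifying it, we get a bounded probability density $\sigma$ with the same property and diameter less than one. Fix $m\leq1/\|\sigma\|_\infty$ and let $\alpha\to\infty$. The attractive energy of $m\sigma$ tends to zero, while radial densities of bounded energy concentrate on $\{|x|\leq1/2\}$. By lower semicontinuity, no minimizer is radial for large $\alpha$.\\
(6) We do not determine the optimal threshold for balls outside the range of Theorem~\ref{allmass}, and we do not know whether uniqueness holds for all $m$ when $\lambda\geq N-2$ and $\alpha>4$. For $\alpha\geq2$ our proof of Theorem \ref{main} uses compactness and gives no explicit bound on $m$.
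\end{remarks}

The proof in \cite{FL} compares a minimizer with a ball by means of a quantitative rearrangement inequality. For $\lambda\geq N-1$ there is no explicit candidate to compare with, and outside the range $2\leq\alpha\leq4$ there is no convexity. We use instead that a minimizer is a monotone function of its own potential. This lets us compare it with its translates, reflections and deformations.

Translates give Theorem \ref{never}, by the method of difference quotients. Reflections give the symmetry in Theorem \ref{allmass}. Here we use moving planes in integral form \cite{ChLiOu} together with a maximum principle on sets of small measure, an idea from \cite{BeNi}. Reflection arguments were applied to related questions in \cite{FeHu} (for $\lambda=N-2$, without upper bound on $\rho$, and for equilibria supported on a ball) and in \cite{LuWe} (for $\alpha=2$). Uniqueness among symmetric decreasing critical points then comes from the fact that the Fourier transform of $K$ changes sign only once.

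For large mass and $\alpha\geq2$ we deform one minimizer so that its attractive potential matches that of a second one. The remaining difference lives in a thin shell. It is negligible precisely because a sphere has zero capacity for $\lambda\geq N-1$, which is also the reason why balls fail to be minimizers. What is left is a linear equation on the sphere with only the trivial solution.

\medskip

Section \ref{sec:tools} collects the comparison estimates and contains the proof of Theorem \ref{never}. Theorems \ref{allmass} and \ref{main} are proved in Sections \ref{sec:allmass} and \ref{sec:main}, each in four steps.

\medskip

We write $B_r=\{|x|<r\}$, $B=B_1$ and $S_\delta=\{||x|-1|\leq\delta\}$, as well as
$$
\mathcal I_\beta[f]=\frac12\iint f(x)|x-y|^\beta f(y)\,dx\,dy\,,\qquad If=|x|^{-\lambda}*f\,,\qquad s=\frac{N-\lambda}2\,.
$$
Thus $I=b\,(-\Delta)^{-s}$ with $b=4^s\pi^{N/2}\Gamma(s)/\Gamma(\lambda/2)$. The conditions $\lambda\geq N-2$ and $\lambda\geq N-1$ mean $s\leq1$ and $s\leq1/2$, respectively. The Fourier transform is unitary, and $f_\pm=\max\{\pm f,0\}$.

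\section{Comparison estimates}\label{sec:tools}

\subsection{The Euler--Lagrange conditions}\label{sec:el}

We say that a function $0\leq\rho\leq1$ is \emph{adapted} to a continuous function $v$ if $\rho=1$ a.e.\ on $\{v>0\}$ and $\rho=0$ a.e.\ on $\{v<0\}$. If $\rho_j$ is adapted to $v_j$ for $j=1,2$, then $v_1\geq0\geq v_2$ a.e.\ on $\{\rho_1>\rho_2\}$, and therefore
\begin{equation}\label{eq:mono}
(\rho_1-\rho_2)(v_1-v_2)\geq0\qquad\text{a.e.}
\end{equation}
A \emph{critical point} is a compactly supported $\rho\not\equiv0$ which is adapted to $v=\mu-K*\rho$ for some $\mu\in\R$. Minimizers are critical points. Indeed, they are adapted to such a $v$ by \cite[Lem.~4.2]{BCT}, and their support is compact since $v\to-\infty$ at infinity.

If $0\leq\rho\leq1$ is symmetric decreasing, compactly supported and of mass $m$, we denote by $r_-$ and $r_+$ the radii of the balls $\{\rho=1\}$ and $\{\rho>0\}$, with $r_-=0$ if the first one is empty. Then either $\rho=\1_{B_R}$ or $r_-<R<r_+$. Moreover,
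\begin{equation}\label{eq:layercake}
\rho=\int\1_{B_r}\,d\nu(r)
\end{equation}
with a non-negative measure $\nu$ on $[r_-,r_+]$ of total mass $\|\rho\|_\infty$. In particular, $\nabla\rho$ is a finite measure.

\subsection{Comparison with translates}

\begin{proof}[Proof of Theorem \ref{never}]
Let $\rho$ be a critical point, $|h|\leq1$ and $f=\rho(\cdot+h)-\rho$. Since $v(\cdot+h)-v=-K*f$, inequality \eqref{eq:mono} gives $\int f\,(K*f)\,dx\leq0$. In this integral we may replace $|x|^\alpha$ by $\chi(x)|x|^\alpha$, where $\chi\in C_c^\infty(\R^N)$ is radial, independent of $h$ and equal to one on a large ball. By a dyadic decomposition, the Fourier transform of $\chi|x|^\alpha$ is $O((1+|\xi|)^{-N-\alpha})$. As $N+\alpha>2s$, we obtain
$$
\int_{\R^N}M(\xi)\,|e^{ih\cdot\xi}-1|^2\,|\hat\rho(\xi)|^2\,d\xi\leq0\,,
$$
where $M$ is independent of $h$, bounded from below, and satisfies $M(\xi)\geq\frac b2|\xi|^{-2s}$ for $|\xi|$ larger than some $k$. Consequently,
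$$
\int_{|\xi|>k}|\xi|^{-2s}\,|e^{ih\cdot\xi}-1|^2\,|\hat\rho(\xi)|^2\,d\xi\leq C|h|^2\,.
$$
We divide by $|h|^2$ and let $h\to0$ along the coordinate axes. By Fatou's lemma, $\rho\in H^{1-s}(\R^N)$.

Now let $s\leq1/2$, so that $\rho\in H^{1/2}$, and suppose that $|\{c_1<\rho<c_2\}|=0$. The set $E=\{\rho>c_1\}$ is bounded and has positive measure. Moreover, $\1_E$ agrees a.e.\ with a Lipschitz function of $\rho$, so $\1_E\in H^{1/2}$. It is well known that this is impossible; see \cite{BoBrMi}. Indeed, $D(h)=\|\1_E(\cdot+h)-\1_E\|_2^2=|E\triangle(E+h)|$ is subadditive and equals $2|E|$ for large $|h|$. Hence $D(h)\geq c|h|$ for $|h|\leq1$, and the squared $H^{1/2}$ seminorm $\int D(h)|h|^{-N-1}\,dh$ is infinite.
\end{proof}

\subsection{An inequality of Kato type}

Let $s\leq1$, let $\Omega$ be $\R^N$ or an open half-space, and let $e^{\tau\Delta}$ be the heat semigroup on $\Omega$, with Dirichlet conditions in the second case. For $u>0$ let $\pi_u$ be the probability measure on $[0,\infty)$ with Laplace transform $y\mapsto e^{-uy^s}$. We recall Bochner's subordination; see, e.g., \cite{ScSoVo}. The operators
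$$
P_u=\int_0^\infty e^{\tau\Delta}\,d\pi_u(\tau)
$$
form a semigroup with non-negative symmetric kernels and $P_u1\leq1$. Moreover, $\pi_u\to\delta_0$ weakly as $u\to0$ and, as an identity between non-negative kernels,
\begin{equation}\label{eq:green}
\int_0^\infty P_u\,du=\frac1{\Gamma(s)}\int_0^\infty e^{\tau\Delta}\,\tau^{s-1}\,d\tau=(-\Delta)^{-s}\,.
\end{equation}
The next lemma is a form of Kato's inequality in the spirit of \cite{BrSt}.

\begin{lemma}\label{kato}
Let $f$ and $z$ be functions on $\Omega$ such that $f$, $z$ and $P_u|z|$ are bounded on bounded sets. Assume that $fz\geq0$ a.e.\ and that $\Sigma=\{f+z\leq0\}$ is bounded. Then
$$
\int_\Sigma f\,dx=-\int_\Omega f_-\,dx
\qquad\text{and}\qquad
\int_\Sigma(z-P_uz)\,dx\leq-\int_\Sigma P_uz_+\,dx\,.
$$
\end{lemma}

\begin{proof}
Up to null sets, both $f$ and $z$ are non-positive on $\Sigma$ and non-negative off $\Sigma$. This gives the identity, as well as
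$$
\int_\Sigma(z-P_uz)\,dx=-\int_\Omega z_-\,dx+\int_\Sigma P_uz_-\,dx-\int_\Sigma P_uz_+\,dx\,.
$$
It remains to note that $P_u$ is a contraction on $L^1(\Omega)$.
\end{proof}

\subsection{Bounds on potentials}

Let $\phi_\beta(|x|)=\int_B|x-y|^\beta\,dy$ for $\beta>-N$. By the divergence theorem,
\begin{equation}\label{eq:gauss}
\phi_\beta'(r)=-\int_{\Sph^{N-1}}\omega_1\,|re_1-\omega|^\beta\,d\omega\qquad\text{for}\ r\neq1\,.
\end{equation}
For $\beta=\alpha>0$ this holds at $r=1$ as well and shows that $\phi_\alpha'>0$ on $(0,\infty)$. The following facts are known (see \cite{As,BoCrTo}), but the proofs are short.

\begin{lemma}\label{ball}
If $\beta>1-N$, then $\phi_\beta$ is $C^1$ and $\phi_\beta'(1)=\kappa_\beta$. Moreover, let $F\in C(\Sph^{N-1})$ be orthogonal to $1,\omega_1,\ldots,\omega_N$ and assume that
$$
\kappa_\alpha F(\omega)+\int_{\Sph^{N-1}}|\omega-\omega'|^\alpha F(\omega')\,d\omega'
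$$
is constant. Then $F=0$.
\end{lemma}

\begin{proof}
The gradient of $|x|^\beta$ is locally integrable, so $\phi_\beta$ is $C^1$. In polar coordinates around $e_1$,
$$
\phi_\beta'(1)=\beta\int_{\omega_1>0}\omega_1\int_0^{2\omega_1}r^{N+\beta-2}\,dr\,d\omega=\kappa_\beta\,,
$$
since $\int_{\omega_1>0}\omega_1^q\,d\omega=\pi^{(N-1)/2}\,\Gamma(\frac{q+1}2)/\Gamma(\frac{N+q}2)$.

The second assertion is trivial for $N=1$. For $N\geq2$ let $C_\ell^N$ be the Gegenbauer polynomial of degree $\ell$ associated with $\Sph^{N-1}$, normalized by $C^N_\ell(1)=1$, and let $k(y)=(2-2y)^{\alpha/2}$. By the Funk--Hecke formula and an integration by parts, the integral operator acts on spherical harmonics of degree $\ell\geq1$ as multiplication by
\begin{align*}
t_\ell&=|\Sph^{N-2}|\int_{-1}^1k(y)\,C_\ell^N(y)\,(1-y^2)^{\frac{N-3}2}\,dy\\
&=\frac{|\Sph^{N-2}|}{N-1}\int_{-1}^1k'(y)\,C_{\ell-1}^{N+2}(y)\,(1-y^2)^{\frac{N-1}2}\,dy\,.
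\end{align*}
We have $k'<0$, and $C^{N+2}_{\ell-1}<1$ a.e.\ for $\ell\geq2$. Hence $t_\ell>t_1$ for $\ell\geq2$. Since $t_1=-\kappa_\alpha$ by \eqref{eq:gauss}, all components of $F$ vanish.
\end{proof}

The next lemma expresses that the sphere has zero capacity when $s\leq1/2$.

\begin{lemma}\label{shell}
Let $s\leq1/2$ and $s<\theta<1$. There are constants $c(\delta)$, tending to zero as $\delta\to0$, such that for all bounded $\zeta$ supported in $S_\delta$ and all $h\in C^\theta(\R^N)$,
$$
\Big|\int h\,\zeta\,dx\Big|\leq c(\delta)\,\|h\|_{C^\theta}\,\mathcal I_{-\lambda}[\zeta]^{1/2}\,.
$$
\end{lemma}

\begin{proof}
If $\chi\in C_c^\infty(\R^N)$ equals one on $S_\delta$, then by Plancherel's theorem the left side is at most $C\|\chi h\|_{H^s}\mathcal I_{-\lambda}[\zeta]^{1/2}$. The double integral formula for the $H^s$ norm, the assumption $\theta>s$ and the bound
$$
|\chi(x)h(x)-\chi(y)h(y)|\leq\|h\|_{C^\theta}\big(|\chi(x)-\chi(y)|+|\chi(y)|\min\{|x-y|^\theta,2\}\big)
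$$
give $\|\chi h\|_{H^s}\leq C\|\chi\|_{H^s}\|h\|_{C^\theta}$. It therefore suffices to find functions $\chi$ which equal one near $\Sph^{N-1}$ and have arbitrarily small $H^{1/2}$ norm. Let $\chi_0\in C_c^\infty(-1,1)$ equal one near zero. The functions $\chi_n(x)=\chi_0(n(|x|-1))$ satisfy $\|\chi_n\|_2^2\leq C/n$ and $\|\nabla\chi_n\|_2^2\leq Cn$, so they tend to zero weakly in $H^{1/2}$. By Mazur's lemma, suitable finite convex combinations tend to zero in norm.
\end{proof}

Finally, we show that $I$ almost commutes with small deformations.

\begin{lemma}\label{commutator}
Let $s\leq1/2$ and $0<\theta<2s$. Let $|\rho|\leq\1_{B_2}$ and $\Psi(x)=x+Y(x)$, where $Y\in C^1_c(B_2,\R^N)$ has sufficiently small $C^1$ norm. Then
$$
\|(I\rho)\circ\Psi-I(\rho\circ\Psi)\|_{C^\theta(\R^N)}\leq C_{N,\lambda,\theta}\,\|Y\|_{C^1}\,.
$$
\end{lemma}

\begin{proof}
Let $\eta=\|Y\|_{C^1}$. The map $\Psi$ is a diffeomorphism which preserves $B_2$, and the function in question equals $\int_{B_2}L(x,y)\rho(\Psi(y))\,dy$ with
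$$
L(x,y)=|\Psi(x)-\Psi(y)|^{-\lambda}\det D\Psi(y)-|x-y|^{-\lambda}\,.
$$
Since $\Psi(x)-\Psi(y)=x-y+O(\eta|x-y|)$ and $D\Psi=1+O(\eta)$, we have $|L|\leq C\eta|x-y|^{-\lambda}$ and $|\nabla_xL|\leq C\eta|x-y|^{-\lambda-1}$. We use the second bound if $2|x-x'|\leq\min\{|x-y|,|x'-y|\}$ and the first one otherwise, and get
$$
|L(x,y)-L(x',y)|\leq C\eta\,|x-x'|^\theta\big(|x-y|^{-\lambda-\theta}+|x'-y|^{-\lambda-\theta}\big)\,.
$$
As $\lambda+\theta<N$, integration over $y\in B_2$ gives the claim.
\end{proof}

\section{Proof of the result for all masses}\label{sec:allmass}

In this section $s\leq1$ and $0<\alpha<2$. We put
$$
t=\frac{N+\alpha}2\,,\qquad\gamma=t-s=\frac{\alpha+\lambda}2\,,\qquad a=-\frac{4^t\pi^{N/2}\,\Gamma(t)}{\Gamma(-\alpha/2)}>0\,.
$$

\subsection{Step 0}

We first describe how $K$ acts on odd functions. Let $H$ be an open half-space, $\bar x$ the reflection of $x$ in $\partial H$ and $d(x)$ the distance to $\partial H$. For $x,y\in H$ we have $|\bar x-y|^2=|x-y|^2+4d(x)d(y)$. Hence the Dirichlet heat kernel
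$$
(4\pi\tau)^{-N/2}\big(e^{-|x-y|^2/(4\tau)}-e^{-|\bar x-y|^2/(4\tau)}\big)
$$
is positive and at most $C\tau^{-N/2-1}d(x)d(y)$. For $0<\sigma<N/2+1$ the operator
$$
G_\sigma=\frac1{\Gamma(\sigma)}\int_0^\infty e^{\tau\Delta}\,\tau^{\sigma-1}\,d\tau
$$
on $H$ therefore has a strictly positive symmetric kernel. On bounded sets this kernel is at most $C|x-y|^{\theta-N}$ for some $\theta>0$. By Tonelli's theorem, $G_t=G_sG_\gamma=G_\gamma G_s$. Carrying out the $\tau$ integral we find
$$
b\,G_s(x,y)=|x-y|^{-\lambda}-|\bar x-y|^{-\lambda}\,,\qquad a\,G_t(x,y)=|\bar x-y|^\alpha-|x-y|^\alpha\,.
$$
Thus, if $f$ is a compactly supported function or measure which is odd under the reflection, then
\begin{equation}\label{eq:odd}
K*f=b\,G_sf-a\,G_tf\qquad\text{a.e.\ in}\ H\,.
\end{equation}
Here and below $G_\sigma$ is applied to the restriction to $H$.

\begin{lemma}\label{halfspace}
Let $f$ be bounded, compactly supported and odd, and let $z=-K*f$. If $fz\geq0$ a.e.\ and $\Sigma=\{x\in H:\ f+z\leq0\}$ is bounded, then
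\begin{equation}\label{eq:halfspace}
b\int_Hf_-\,dx+a\int_\Sigma G_\gamma f_+\,dx\leq a\int_\Sigma G_\gamma f_-\,dx\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:odd}, $z=G_sh$ in $H$ with $h=aG_\gamma f-bf$. The function $G_s|h|\leq aG_t|f|+bG_s|f|$ is bounded on bounded sets. By \eqref{eq:green} it dominates $P_u|z|$, and $z-P_uz=\int_0^uP_{u'}h\,du'$. Lemma \ref{kato} gives
\begin{equation}\label{eq:average}
\frac1u\int_0^u\int_\Sigma P_{u'}h\,dx\,du'\leq0\,.
\end{equation}
The function $j(\tau)=\int_\Sigma e^{\tau\Delta}f\,dx$ is continuous on $[0,\infty)$ and $O((1+\tau)^{-N/2-1})$. Since $\gamma<N/2+1$, it follows that
$$
\int_\Sigma e^{\tau\Delta}h\,dx=\frac a{\Gamma(\gamma)}\int_0^\infty j(\tau+\tau')\,(\tau')^{\gamma-1}\,d\tau'-b\,j(\tau)
$$
is bounded and continuous in $\tau\geq0$. As $\pi_u\to\delta_0$, we can let $u\to0$ in \eqref{eq:average} and obtain $\int_\Sigma h\,dx\leq0$. Because of $\int_\Sigma f\,dx=-\int_Hf_-\,dx$, this is \eqref{eq:halfspace}.
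\end{proof}

\subsection{Step 1}

We now move planes towards the center of mass.

\begin{proposition}\label{symmetry}
Every centered critical point is symmetric decreasing.
\end{proposition}

\begin{proof}
Let $\rho$ be adapted to $v=\mu-K*\rho$ and supported in $B_L$. Fix a unit vector $e$ and $0<\ell_0<L$. For $\ell\in[\ell_0,L]$ let $H_\ell=\{x\cdot e>-\ell\}$ and, with the corresponding reflection,
$$
f_\ell(x)=\rho(x)-\rho(\bar x)\,,\qquad z_\ell(x)=v(x)-v(\bar x)\,,\qquad\Sigma_\ell=\{x\in H_\ell:\ f_\ell+z_\ell\leq0\}\,.
$$
Then $z_\ell=-K*f_\ell$, and $f_\ell z_\ell\geq0$ by \eqref{eq:mono}. Since $\rho$ is centered,
\begin{equation}\label{eq:moment}
\int_{H_\ell}f_\ell(y)\,d(y)\,dy=\int_{\R^N}\rho(y)\,(y\cdot e+\ell)\,dy=m\ell>0\,.
\end{equation}
We apply the mean value theorem to $K$ as a function of the squared distance. For bounded $y\in H_\ell$ and $|x|\to\infty$ in $H_\ell$ it gives
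$$
K(\bar x-y)-K(x-y)=2\alpha\,d(x)\,d(y)\,|x|^{\alpha-2}(1+o(1))\,.
$$
Hence $z_\ell(x)=2\alpha\,d(x)|x|^{\alpha-2}(m\ell+o(1))$, uniformly in $\ell\in[\ell_0,L]$. So all $\Sigma_\ell$ lie in one ball, and Lemma \ref{halfspace} applies. It has two consequences.

(a) If $f_\ell\geq0$ in $H_\ell$, then $|\Sigma_\ell|=0$. Indeed, the right side of \eqref{eq:halfspace} vanishes, while $G_\gamma(f_\ell)_+>0$ in $H_\ell$ by \eqref{eq:moment}.

(b) There is a $c>0$, independent of $\ell\in[\ell_0,L]$, such that $|\Sigma_\ell|\leq c$ implies $f_\ell\geq0$ in $H_\ell$. Indeed, the bound on the kernel of $G_\gamma$ shows that the right side of \eqref{eq:halfspace} is at most $C|\Sigma_\ell|^{\theta/N}\int_{H_\ell}(f_\ell)_-\,dx$.

Let $\Lambda$ be the set of $\ell\in[\ell_0,L]$ with $f_\ell\geq0$ a.e.\ in $H_\ell$. It contains $L$, and it is closed since $f_\ell$ depends continuously on $\ell$ in $L^1$. If $\ell_n\to\ell\in\Lambda$, then $f_{\ell_n}+z_{\ell_n}\to f_\ell+z_\ell$ in $L^1_{\rm loc}$, and the limit is positive a.e.\ in $H_\ell$ by (a). Thus $|\Sigma_{\ell_n}|\to0$, and $\ell_n\in\Lambda$ for large $n$ by (b). Therefore $\Lambda=[\ell_0,L]$.

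Since $e$ and $\ell_0$ are arbitrary, $\rho(x)\geq\rho(\bar x)$ a.e.\ in every open half-space containing the origin. Convolution with a Gaussian preserves this property. For a continuous function it says that the value at $x$ is at least that at $y$ whenever $|x|<|y|$, as one sees by taking the plane bisecting $x$ and $y$. So the convolutions are symmetric decreasing, and so is their limit $\rho$.
\end{proof}

\subsection{Step 2}

Next, we compare two symmetric critical points through the masses which they give to centered balls.

\begin{proposition}\label{radialunique}
Two symmetric decreasing critical points of the same mass coincide.
\end{proposition}

\begin{proof}
Let $H=\{x_1>0\}$. We first consider a single symmetric decreasing critical point $\rho$ and the set $A=\{x\in H:\ r_-<|x|<r_+\}$. We claim that
\begin{equation}\label{eq:schur}
a\int_HZ\,G_\gamma Z\,dx<b\int_HZ^2\,dx\qquad\text{for all bounded $Z\not\equiv0$ vanishing off $A$}\,.
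\end{equation}
The measure $g=-\partial_1\rho$ is odd, and on $H$ it is non-negative and non-zero. Thus $U=G_sg$ is positive and a.e.\ finite in $H$. On $A$ we have $0<\rho<1$, so $v=0$ and $K*g=\partial_1v=0$ there. By \eqref{eq:odd} this means that $aG_\gamma U=bU$ a.e.\ in $A$. As $U$ is positive also outside $A$, we get $aG_\gamma(\1_AU)<bU$ a.e.\ in $A$. Now \eqref{eq:schur} follows by Schur's test, that is, from
$$
2Z(x)Z(y)\leq Z(x)^2\,\frac{U(y)}{U(x)}+Z(y)^2\,\frac{U(x)}{U(y)}\,.
$$

Let $\rho_1,\rho_2$ be as in the proposition, with corresponding sets $A_1,A_2$, and put
$$
f=\rho_1-\rho_2\,,\qquad X(x)=\frac{x_1}{|\Sph^{N-1}|\,|x|^N}\int_{B_{|x|}}f\,dy\,.
$$
Since $\int f\,dx=0$, the function $X$ is bounded and compactly supported. It is the first component of the radial vector field with divergence $f$, so $\hat X=-i\xi_1|\xi|^{-2}\hat f$. By \eqref{eq:mono}, the Fourier representation of $|x|^\alpha$ on functions of integral zero, and the radial symmetry of $f$,
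\begin{align*}
0\geq\int f\,(K*f)\,dx&=\int\big(b|\xi|^{-2s}-a|\xi|^{-2t}\big)|\hat f|^2\,d\xi\\
&=N\int|\xi|^{2-2s}\big(b-a|\xi|^{-2\gamma}\big)|\hat X|^2\,d\xi\,.
\end{align*}
The last bracket is negative for $|\xi|<k:=(a/b)^{1/(2\gamma)}$ and positive for $|\xi|>k$. Since $s\leq1$, replacing $|\xi|^{2-2s}$ by $k^{2-2s}$ does not increase the integral. As $X$ is odd in $x_1$, we conclude that
\begin{align}\label{eq:split}
0\geq\frac12\int\big(b-a|\xi|^{-2\gamma}\big)|\hat X|^2\,d\xi&=\int_H\big(bX^2-aX\,G_\gamma X\big)\,dx\notag\\
&\geq\sum_\pm\int_H\big(bX_\pm^2-aX_\pm\,G_\gamma X_\pm\big)\,dx\,.
\end{align}
The last step uses the positivity of the kernel of $G_\gamma$.

If $x\in H$ and $X(x)>0$, then $\int_{B_{|x|}}\rho_2\,dy<\int_{B_{|x|}}\rho_1\,dy\leq\min\{|B_{|x|}|,m\}$, which forces $x\in A_2$. In the same way, $X(x)<0$ forces $x\in A_1$. So \eqref{eq:schur} applies to both terms in \eqref{eq:split}, and $X_+=X_-=0$. Hence $f=0$.
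\end{proof}

\subsection{Step 3}

It remains to decide when the minimizer is a ball.

\begin{proof}[Proof of Theorem \ref{allmass}]
Minimizers exist and are critical points, so Propositions \ref{symmetry} and \ref{radialunique} give uniqueness and symmetry. In particular, the only characteristic function that can occur is $\1_{B_R}$, and by Theorem \ref{never} it does not occur for $\lambda\geq N-1$.

Let $\lambda<N-1$ and let $R_*$ be the radius giving equality in \eqref{eq:threshold}. By Lemma \ref{ball} and scaling, the radial function $\Phi=K*\1_{B_R}$ is $C^1$, and
$$
\Phi'(R)=\kappa_\alpha R^{N+\alpha-1}+\kappa_{-\lambda}R^{N-\lambda-1}
$$
has the sign of $R-R_*$. If $R<R_*$, then $\1_{B_R}$ is not adapted to $\mu-\Phi$ for any $\mu$, so it is not a minimizer.

Let $R>R_*$ and suppose that the centered minimizer $\rho$ is not $\1_{B_R}$. Then $r_-<R<r_+$, so near $\partial B_R$ the function $\rho$ is bounded away from $0$ and $1$, and $K*\rho=\mu$. Let $j_\delta$ be a radial mollifier supported in $B_\delta$ and $f=\partial_1(j_\delta*\1_{B_R})$. For small $\delta$, adding a small multiple of $f$ to $\rho$ gives an admissible density, and the first variation of the energy vanishes. By minimality,
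$$
0\leq\int f\,(K*f)\,dx=-\int_{\partial B_R}\frac{x_1}R\ (j_\delta*j_\delta*\partial_1\Phi)\,d\mathcal H^{N-1}\,.
$$
As $\delta\to0$, the right side tends to $-N^{-1}|\partial B_R|\,\Phi'(R)<0$, a contradiction.

Finally, let $R=R_*$ and let $\rho$ be a minimizer. For $q>1$ the previous case gives $\mathcal E_{\alpha,\lambda}[\rho(\cdot/q)]\geq\mathcal E_{\alpha,\lambda}[\1_{B_{qR}}]$. Letting $q\to1$, we see that $\1_{B_R}$ is a minimizer.
\end{proof}

\section{Proof of the main result}\label{sec:main}

In view of \cite[Thm.~1]{FL} we assume from now on that $\lambda\geq N-1$, that is, $s\leq1/2$.

\subsection{Step 0}

Replacing $\rho$ by $\rho(R\,\cdot)$, we are led to minimize
$$
\mathcal I_\alpha[\rho]+\epsilon\,\mathcal I_{-\lambda}[\rho]\,,\qquad\epsilon=R^{-\alpha-\lambda}\,,
$$
among $0\leq\rho\leq1$ with $\int\rho\,dx=|B|$. In this section `minimizer' refers to this problem. A minimizer is adapted to
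$$
v=-W-\epsilon I\rho\,,\qquad\text{where}\quad W=|x|^\alpha*\rho-\mu\,.
$$

\begin{lemma}\label{localization}
Let $\alpha>0$ and consider centered minimizers along any sequence $\epsilon\to0$. Then $\rho-\1_B$ is supported in $S_\delta$ with $\delta\to0$, and $W\to\phi_\alpha-\phi_\alpha(1)$ in $C^1(\overline{B_2})$. For some $\beta\in(0,1)$, the functions $W$ are bounded in $C^{1,\beta}(\overline{B_2})$ and, if $\alpha\geq2$, in $C^{2,\beta}(\overline{B_2})$.
\end{lemma}

\begin{proof}
We use the inequality
$$
\mathcal I_\alpha[\rho]\geq\mathcal I_\alpha[\1_B]+c_{N,\alpha}\inf_{y\in\R^N}\|\rho-\1_{B+y}\|_1^2\,,
$$
which holds for all admissible $\rho$ by \cite[Thm.~5]{FL}. Minimizers satisfy $\mathcal I_\alpha[\rho]\leq\mathcal I_\alpha[\1_B]+C\epsilon$, so suitable translates tend to $\1_B$ in $L^1$. We work with these translates first.

For small $\epsilon$ we have $\int_B\rho\,dx\geq|B|/2$, and hence $V:=|x|^\alpha*\rho\geq\frac12|B|(|x|-1)_+^\alpha$. Integrating this against $\rho$ gives $\int|x|^\alpha\rho\,dx\leq C$, so $V\leq C$ in $B_2$. Also $0\leq I\rho\leq C$. Since $\rho$ cannot equal one in all of $B_2$, we have $v\leq0$ somewhere in $B_2$, and thus $\mu\leq C$. On the support of $\rho$ we have $V\leq\mu$. So $\mu\geq0$ and the supports lie in a fixed ball. In particular the centers of mass tend to zero, and the same conclusions hold for the centered minimizers.

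Along a subsequence $\mu\to\mu_0$, and then $v\to\mu_0-\phi_\alpha$ locally uniformly. The limit $\1_B$ is adapted to this function, so $\mu_0=\phi_\alpha(1)$. As $\phi_\alpha$ is strictly increasing, for each $\delta>0$ we eventually have $\rho=\1_B$ off $S_\delta$.

The convergence in $C^1$ follows since $\nabla|x|^\alpha$ is locally integrable. For $0<\beta<\min\{\alpha,1\}$, the values of $\nabla|x|^\alpha$ at $x$ and $x'$ differ by at most $C|x-x'|^\beta(|x|^{\alpha-1-\beta}+|x'|^{\alpha-1-\beta})$, which gives the bound in $C^{1,\beta}$. If $\alpha\geq2$, then $|x|^\alpha\in C^{2,\beta}_{\rm loc}$ for small $\beta$.
\end{proof}

\subsection{Step 1}

This is the central step. Since $\alpha<2$ is covered by Theorem \ref{allmass}, we may restrict ourselves to $\alpha\geq2$.

\begin{proposition}\label{unique}
Let $\alpha\geq2$. For all sufficiently small $\epsilon$ there is only one centered minimizer. In particular, it is radial.
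\end{proposition}

\begin{proof}
Suppose that along a sequence $\epsilon\to0$ there are centered minimizers $\rho\neq\tilde\rho$, with associated functions $v,W$ and $\tilde v,\tilde W$. By Lemma \ref{localization},
$$
\eta:=\|W-\tilde W\|_{C^1(\overline{B_2})}\to0\,.
$$

\emph{The deformation.} On $S_{1/2}$ the radial derivative of $W$ is bounded below by a positive constant. So for $x\in S_{1/4}$ there is a unique $\psi(x)=O(\eta)$ such that
\begin{equation}\label{eq:match}
W\big(x+\psi(x)\,x/|x|\big)=\tilde W(x)\,.
\end{equation}
By the implicit function theorem $\psi$ is $C^1$. Differentiating \eqref{eq:match} and using the $C^2$ bound on $W$, we find $|\nabla\psi|\leq C\eta$. Moreover, by the mean value theorem and Lemmas \ref{ball} and \ref{localization},
\begin{equation}\label{eq:psi}
\psi=-\kappa_\alpha^{-1}(W-\tilde W)+o(\eta)\qquad\text{uniformly on}\ \Sph^{N-1}\,.
\end{equation}
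Fix a smooth $\chi$, supported in the interior of $S_{1/4}$ and equal to one on $S_{1/8}$. We set $Y=\chi\psi\,x/|x|$ and $\Psi(x)=x+Y(x)$. Then $\|Y\|_{C^1}\leq C\eta$.

\emph{The remainder.} The function $\zeta=\rho\circ\Psi-\tilde\rho$ is supported in $S_\delta$ with $\delta\to0$. On this set, by \eqref{eq:match},
$$
v\circ\Psi-\tilde v=-\epsilon\,(I\zeta+Q)\,,\qquad\text{where}\quad Q=(I\rho)\circ\Psi-I(\rho\circ\Psi)\,.
$$
Since $\rho\circ\Psi$ is adapted to $v\circ\Psi$, we can apply \eqref{eq:mono}, and the small factor $\epsilon$ drops out. With Lemmas \ref{shell} and \ref{commutator} for $\theta=3s/2$ we obtain
$$
2\,\mathcal I_{-\lambda}[\zeta]\leq-\int Q\,\zeta\,dx\leq C\eta\,\mathcal I_{-\lambda}[\zeta]^{1/2}\,.
$$
Thus $\mathcal I_{-\lambda}[\zeta]^{1/2}\leq C\eta$. In particular $\eta>0$, for otherwise $Y=0$ and $\rho-\tilde\rho=\zeta=0$. Using Lemma \ref{shell} again, we get
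\begin{equation}\label{eq:remainder}
\Big|\int h\,\zeta\,dx\Big|\leq o(\eta)\,\|h\|_{C^1}\qquad\text{uniformly in}\ h\in C^1(\overline{B_2})\,.
\end{equation}

\emph{The linearization.} A change of variables gives
$$
\int h\,(\rho-\rho\circ\Psi)\,dx=\int(\rho\circ\Psi)\,\big((h\circ\Psi)\det D\Psi-h\big)\,dx\,.
$$
The last bracket is bounded by $C\eta\|h\|_{C^1}$, and for fixed $h$ it equals $\dive(hY)+o(\eta)$ uniformly. Also $\rho\circ\Psi\to\1_B$ in $L^1$. Together with \eqref{eq:remainder}, this shows that $f=(\rho-\tilde\rho)/\eta$ satisfies $|\int hf\,dx|\leq C\|h\|_{C^1}$ and, for fixed $h$,
$$
\int hf\,dx=\frac1\eta\int_B\dive(hY)\,dx+o(1)=\frac1\eta\int_{\Sph^{N-1}}h\,\psi\,d\omega+o(1)\,.
$$
Along a subsequence, $(W-\tilde W)/\eta$ converges uniformly on $\overline{B_2}$ to some $g$. Let $F$ be the restriction of $-g/\kappa_\alpha$ to the sphere. By \eqref{eq:psi},
\begin{equation}\label{eq:limit}
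\int hf\,dx\to\int_{\Sph^{N-1}}hF\,d\omega\,.
\end{equation}
Because of the uniform bound, this convergence is uniform for $h$ in compact subsets of $C^1(\overline{B_2})$. Since $\alpha\geq2$, the functions $|x-\cdot|^\alpha$ and $\partial_{x_j}|x-\cdot|^\alpha$ with $x\in\overline{B_2}$ form such a subset. Hence $|x|^\alpha*f$ converges in $C^1(\overline{B_2})$. It differs from $(W-\tilde W)/\eta$ by a constant, so the latter converges in $C^1(\overline{B_2})$ as well. We conclude that $\|g\|_{C^1}=1$ and that, for some constant $c$,
$$
g(x)=\int_{\Sph^{N-1}}|x-\omega|^\alpha F(\omega)\,d\omega+c\,.
$$
Since $\rho$ and $\tilde\rho$ are centered and have the same mass, \eqref{eq:limit} shows that $F$ is orthogonal to $1,\omega_1,\ldots,\omega_N$. As $g=-\kappa_\alpha F$ on the sphere, Lemma \ref{ball} gives $F=0$. Then $c=0$ and $g=0$, contradicting $\|g\|_{C^1}=1$.
\end{proof}

\subsection{Step 2}

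To prove monotonicity we compare the minimizer with its dilates.

\begin{proposition}\label{decreasing}
Let $\alpha\geq2$. For all sufficiently small $\epsilon$ the centered minimizer is symmetric decreasing.
\end{proposition}

\begin{proof}
Since $\rho$ is radial, it suffices to show that $f=\rho-\rho(q\,\cdot)\geq0$ for all $q>1$ close to one. The function $\rho(q\,\cdot)$ is adapted to $q^{-2s}v(q\,\cdot)$, and by the scaling of $I$,
$$
v-q^{-2s}v(q\,\cdot)=(q-1)\,g_0-\epsilon If\,,\qquad g_0=\frac{q^{-2s}W(q\,\cdot)-W}{q-1}\,.
$$
Here $g_0$ is the average over $q'\in[1,q]$ of $(q')^{-2s-1}(x\cdot\nabla W-2sW)(q'\,\cdot)$. By Lemma~\ref{localization}, for small $\epsilon$ and $q-1$ it is bounded in $C^{1,\beta}(B_{3/2})$ and at least $\kappa_\alpha/2$ on a fixed shell $S_{2\delta_0}\subset B_{3/2}$. Fix a smooth $0\leq\chi\leq1$, supported in $S_{2\delta_0}$ and equal to one on $S_{\delta_0}$, and put
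$$
g=\chi g_0+(1-\chi)\kappa_\alpha\,,\qquad z=(q-1)\,g-\epsilon If\,.
$$
Then $g\geq\kappa_\alpha/2$ on $\R^N$ and $\|g\|_{C^{1,\beta}(\R^N)}\leq C$.

Let $\delta\in(0,\delta_0)$ be a constant to be chosen below. For small $\epsilon$ and $q-1$ we have $\supp f\subset S_{\delta/4}$, so $fz\geq0$ by \eqref{eq:mono}. If $x\notin S_\delta$, then $|x-\cdot|^{-\lambda}$ agrees on $S_{\delta/4}$ with a function $h$ satisfying $\|h\|_{C^1(\R^N)}\leq C_\delta$, and therefore
$$
|If(x)|=\Big|\int\rho\,\big(h-q^{-N}h(\cdot/q)\big)\,dy\Big|\leq C'_\delta\,(q-1)\,.
$$
Thus for small $\epsilon$ we have $z\geq\kappa_\alpha(q-1)/4$ off $S_\delta$. In particular, $\Sigma=\{f+z\leq0\}$ is contained in $S_\delta$. Lemma \ref{kato} with $\Omega=\R^N$ and \eqref{eq:green} give
\begin{equation}\label{eq:dilation}
-\epsilon b\int_0^u\int_\Sigma P_{u'}f\,dx\,du'\leq\int_\Sigma\big((q-1)\,|g-P_ug|-P_uz_+\big)\,dx\,.
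\end{equation}

The convolution kernel of $P_u$ is an even probability density, which is bounded above and below by constant multiples of $\min\{u^{-N/(2s)},u|x|^{-N-2s}\}$; see \cite{BlGe}. Since $1+\beta>2s$, the upper bound yields $|g-P_ug|\leq Cu$. For $x\in S_\delta$, the ball of radius $\delta$ around $x+3\delta x/|x|$ lies outside $S_\delta$. So the lower bound yields $P_uz_+(x)\geq c\,u\,\delta^{-2s}(q-1)$ for small $u$. The constants $C$ and $c$ do not depend on $\delta$, $\epsilon$ or $q$, and we choose $\delta$ such that $c\,\delta^{-2s}\geq C$.

With this choice the right side of \eqref{eq:dilation} is non-positive. Dividing by $u$ and letting $u\to0$, we obtain $\int f_-\,dx=-\int_\Sigma f\,dx\leq0$.
\end{proof}

\subsection{Step 3}

Finally, we analyze the boundary layer. We need a classical fact from potential theory; see \cite[Ch.~II]{La}. Let $k_p(y)=|y|^{-p}$ for $0<p<1$ and $k_0(y)=\ln(1/|y|)$. The probability measure $\sigma_p$ on $[-1,1]$ with density proportional to $(1-y^2)^{(p-1)/2}$ is the unique minimizer of $\int k_p*\sigma\,d\sigma$ among probability measures on $[-1,1]$. On this interval $k_p*\sigma_p$ equals the constant $c_p$, where
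$$
c_p=\pi^{-1/2}\,\Gamma(1+\tfrac p2)\,\Gamma(\tfrac{1-p}2)\quad\text{for}\ p>0\,,\qquad c_0=\ln2\,.
$$

\begin{proof}[Proof of Theorem \ref{main}]
For small $\epsilon$ the centered minimizer $\rho$ is unique and symmetric decreasing, by Theorem \ref{allmass} if $\alpha<2$ and by Propositions \ref{unique} and \ref{decreasing} if $\alpha\geq2$. By Theorem \ref{never} it has no jumps, so it is continuous. We stay in the rescaled variables. Then $r_-<1<r_+$, and by Lemma \ref{localization} the half-width $\delta=(r_+-r_-)/2=w/R$ tends to zero. In particular $r_->0$, and $\nu$ in \eqref{eq:layercake} is a probability measure.

We differentiate the equation $W+\epsilon I\rho=0$, which holds for $r_-<|x|<r_+$. By \eqref{eq:layercake} and \eqref{eq:gauss}, for a.e.\ $r\in(r_-,r_+)$,
\begin{equation}\label{eq:force}
W'(r)=\epsilon\int(r')^{N-1}\int_{\Sph^{N-1}}\frac{\omega_1\,d\omega}{|re_1-r'\omega|^\lambda}\,d\nu(r')\,.
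\end{equation}
Since $|re_1-r'\omega|^2=(r-r')^2+rr'|e_1-\omega|^2$, the inner integral equals
$$
(rr')^{-\lambda/2}\,J\Big(\frac{|r-r'|}{\sqrt{rr'}}\Big)\,,\qquad\text{where}\quad J(\tau)=\int_{\Sph^{N-1}}\frac{\omega_1\,d\omega}{(\tau^2+|e_1-\omega|^2)^{\lambda/2}}\,.
$$
For $N\geq2$, in the variable $\ell=|e_1-\omega|$ the measure $\omega_1\,d\omega$ becomes $|\Sph^{N-2}|\,\ell^{N-2}(1+O(\ell^2))\,d\ell$ near $\ell=0$. Hence, as $\tau\to0$,
$$
J(\tau)=\begin{cases}(D_p+o(1))\,\tau^{-p}&\text{if}\ p>0\,,\\ D_0\ln(1/\tau)+D'+o(1)&\text{if}\ p=0\,,\end{cases}
$$
with a constant $D'$, with $D_0=|\Sph^{N-2}|$ and with
$$
D_p=\int_{\R^{N-1}}\frac{dy}{(1+|y|^2)^{\lambda/2}}=\pi^{\frac{N-1}2}\,\frac{\Gamma(p/2)}{\Gamma(\lambda/2)}\qquad\text{for}\ p>0\,.
$$
For $N=1$ we have $p=\lambda>0$ and $D_p=1$, and the same asymptotics are immediate.

Let $\tilde\nu$ be the image of $\nu$ under the increasing affine map $r\mapsto y$ from $[r_-,r_+]$ onto $[-1,1]$. By Lemma \ref{localization}, $W'(r)=W'(1)+O(\delta^\beta)$ on $[r_-,r_+]$ and $W'(1)\to\kappa_\alpha$. All error terms below are uniform in $y$.

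If $p>0$, then \eqref{eq:force} becomes
$$
\epsilon\,D_p\,\delta^{-p}\,(k_p*\tilde\nu)(y)=\kappa_\alpha+o(1)\qquad\text{for a.e.}\ y\in(-1,1)\,.
$$
Integration against $\sigma_p$ gives $\epsilon D_pc_p\delta^{-p}\to\kappa_\alpha$. As $\epsilon=R^{-\alpha-\lambda}$ and $\delta=w/R$, this is \eqref{eq:width}. It also follows that
\begin{equation}\label{eq:equilibrium}
k_p*\tilde\nu=c_p+o(1)\qquad\text{a.e.\ in}\ (-1,1)\,.
\end{equation}

If $p=0$, we use that $r,r'=1+O(\delta)$, and \eqref{eq:force} becomes
$$
D_0\big(\ln(1/\delta)+(k_0*\tilde\nu)(y)\big)+D'+o(1)=\epsilon^{-1}\big(W'(1)+O(\delta^\beta)\big)\,.
$$
Integration against $\sigma_0$ gives $\epsilon D_0\ln(1/\delta)\to\kappa_\alpha$, which is \eqref{eq:width} because $\epsilon\ln R\to0$. In particular, $\delta^\beta/\epsilon\to0$. Subtracting the integrated equation from the original one, we obtain \eqref{eq:equilibrium} in this case, too.

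Let $\sigma$ be a weak limit point of $\tilde\nu$. Passing to the limit in \eqref{eq:equilibrium} in the sense of distributions, we find $k_p*\sigma=c_p$ a.e.\ in $(-1,1)$. By lower semicontinuity, $k_p*\sigma\leq c_p$ everywhere in $[-1,1]$. Thus $\int k_p*\sigma\,d\sigma\leq c_p$, and so $\sigma=\sigma_p$. Since $\sigma_p$ has no atoms, $\tilde\nu((y,1])\to\sigma_p((y,1])$ uniformly in $y$. By \eqref{eq:layercake} this is \eqref{eq:profile}.
\end{proof}

\end{document}
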